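\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sh}{\mathsf H}
\newcommand{\m}{\mathbf m}
\numberwithin{equation}{section}

\begin{document}

\title[Entropy and the Optimal Density of Full Horseshoes]{Entropy and the Optimal Density of Full Horseshoes for Random Dynamical Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\pagestyle{plain}

\begin{abstract}
Huang and Lu showed that positive entropy produces horseshoes whose hitting times have positive density. We find the exact density that a given entropy guarantees. Let $H$ be the binary entropy function. Every random dynamical system of topological entropy $h$ on a random compact subset of a Polish space has a random full horseshoe with $k$ symbols and density at least $b$ if and only if $b<1/k$ and $H(b)-\frac1kH(kb)<h$. For systems with at most countably many ergodic measures, this gives a formula for the supremum of the densities. The results include deterministic systems, and require no injectivity, no compactness of the base and no continuity in the noise.
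\end{abstract}

\maketitle

\section{Introduction}

Two classical theorems find coin tossing inside systems of positive entropy. Sinai's theorem gives Bernoulli factors of an ergodic automorphism, and Katok's theorem \cite{K} gives Smale horseshoes for a $C^2$ diffeomorphism with a hyperbolic measure of positive entropy. Both are quantitative: the entropy tells us how much coin tossing there is.

A continuous map of positive entropy may be minimal, so one cannot expect a Smale horseshoe in general. What survives is combinatorial independence. There are disjoint closed sets, and a set of times of positive density, at which orbits visit these sets in any prescribed order. For compact deterministic systems this theory is due to Glasner and Weiss \cite{GW}, Huang and Ye \cite{HY}, and Kerr and Li \cite{KL1,KL2}.

Huang and Lu \cite{HL} extended it to injective random dynamical systems on random compact subsets of a Polish space, such as attractors of stochastic PDEs. From positive entropy they obtained Li--Yorke chaos and a \emph{weak horseshoe} with two symbols, whose hitting times depend on a finite time horizon. They obtained a \emph{full horseshoe}, with one infinite set of hitting times, when the base is a compact metric system, the map is jointly continuous and the invariant set is strongly compact. Huang and Zhang \cite{HZ1} later passed from weak to full horseshoes over the Wiener shift, for Galerkin truncations of the stochastic Navier--Stokes equation. In \cite{HZ2} they also prescribed the location of the horseshoe, for totally ergodic hyperbolic SRB measures of full support.

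In these theorems the density is some positive number. The purpose of this paper is to find its optimal value, which to our knowledge was unknown even for subshifts. Counting orbits shows that a horseshoe with $k$ symbols and density $b$ needs entropy at least $b\log k$. The entropy that forces such a horseshoe turns out to be strictly larger. Put $H(t)=-t\log t-(1-t)\log(1-t)$ and
\[
F_k(b)=H(b)-\frac1kH(kb),\qquad 0\le b\le \frac1k .
\]
We have $F_k'(b)=\log\frac{k(1-b)}{1-kb}>\log k$ on $(0,1/k)$, so $F_k$ increases strictly from $0$ to $H(1/k)$. For $h\in[0,\infty]$ let
\[
\beta_k(h)=\max\{b\in[0,1/k]:F_k(b)\le h\}.
\]

Let $\phi$ be a continuous random dynamical system on a Polish space $X$ over an ergodic Polish system $(\Omega,\mathcal F,P,\theta)$, and let $K$ be an invariant random compact set (Section 2 gives the precise conventions). Write $[k]=\{1,\dots,k\}$. Pairwise disjoint random closed sets $U_1(\omega),\dots,U_k(\omega)$ form a \emph{random full horseshoe in $K$ with $k$ symbols and density at least $b$} if, for $P$-a.e.\ $\omega$, there is a set of \emph{hitting times} $J(\omega)\subset\N_0$ such that
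\begin{enumerate}
\item $\lim_{N\to\infty}\frac1N|J(\omega)\cap[0,N)|$ exists and is at least $b$;
\item for every $s\in[k]^{J(\omega)}$ there is $x_s\in K(\omega)$ with
\[
\phi(j,\omega,x_s)\in U_{s(j)}(\theta^j\omega)\cap K(\theta^j\omega)\quad\text{for all }j\in J(\omega).
\]
\end{enumerate}
We call the horseshoe \emph{simple} if the sets $U_i(\omega)$ are nonempty and compact and take only finitely many values. We call it \emph{nonrandom} if they do not depend on $\omega$, as in \cite{HL}. Let $b_k(\phi,K)$ be the supremum of the numbers $b\ge0$ for which a random full horseshoe with $k$ symbols and density at least $b$ exists.

\medskip
\noindent{\bf Main Theorem.} {\it Let $k\ge2$ and $h=\htop(\phi,K)\in(0,\infty]$.
\begin{itemize}
\item[(i)] If
\begin{equation}\label{cond}
0<b<\frac1k\qquad\text{and}\qquad F_k(b)<h,
\end{equation}
then $K$ contains a simple random full horseshoe with $k$ symbols and density at least $b$. One of its finitely many values is a nonrandom full horseshoe of positive density.
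\item[(ii)] If $K$ carries at most countably many ergodic invariant measures, then $b_k(\phi,K)=\beta_k(h)$.
\item[(iii)] For every $h\in(0,\infty]$ there is a homeomorphism of a compact metric space, of entropy $h$, that has a full horseshoe with $k$ symbols and density at least $b>0$ only when \eqref{cond} holds.
\end{itemize}}
\medskip

Thus \eqref{cond} is necessary and sufficient, endpoints included, for entropy $h$ to force density $b$. For example, two symbols at density $1/4$ are forced exactly when $h>\frac34\log\frac43$. Every density below $1/k$ is forced as soon as $h\ge H(1/k)$, a threshold that tends to zero as $k\to\infty$.

The last sentence of (i) recovers the two horseshoe statements of \cite{HL}, for any number of symbols and without their additional hypotheses. For the quantitative statement the sets must be allowed to depend on the noise: we show that the density of nonrandom horseshoes has no positive lower bound in terms of entropy. When there is no noise the two notions agree, and we obtain the following.

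\medskip
\noindent{\bf Corollary.} {\it A continuous map of a compact metric space with topological entropy $h$ has a full horseshoe with $k$ symbols and density at least $b$ whenever \eqref{cond} holds. If the map is uniquely ergodic, the supremum of the densities of its full horseshoes with $k$ symbols equals $\beta_k(h)$.}
\medskip

The main step in (i) is combinatorial. We construct a code in $[k]^n$, of rate arbitrarily close to $F_k(b)$, all of whose subsets satisfy a weighted form of Pajor's inequality \cite{P}. Such inequalities pass to products, which lets us transfer the code to the dynamics through a Bernoulli factor. For (ii) we make the horseshoe follow itineraries produced by an irrational rotation. No orbit can agree with such an itinerary with frequency more than about $1/k$. Agreement at the hitting times must therefore be compensated at the other times, and this accounts for the extra entropy $F_k(b)-b\log k$.

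Section 2 fixes the setting and states three theorems that together give the Main Theorem. Section 3 collects tools from ergodic theory. The three theorems are proved in Sections 4, 5 and 6, and Appendix A supplies the proofs left out of Section 3.

\section{Statement of Results}

\subsection{Random Dynamical Systems}
An \emph{ergodic Polish system} $(\Omega,\mathcal F,P,\theta)$ is a Polish space with its Borel $\sigma$-algebra, a probability measure $P$, and an ergodic $P$-preserving Borel map $\theta$, which need not be invertible. Let $(X,d)$ be a complete separable metric space. A Borel map $(\omega,x)\mapsto\phi(\omega)x\in X$ generates the \emph{random dynamical system} (RDS)
\[
\phi(n,\omega,x)=\phi(\theta^{n-1}\omega)\cdots\phi(\omega)x,\qquad \phi(0,\omega,x)=x,
\]
with skew product $\Phi(\omega,x)=(\theta\omega,\phi(\omega)x)$. The RDS is \emph{continuous} if each $\phi(\omega)$ is continuous. Deterministic systems correspond to a one-point space $\Omega$.

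An \emph{invariant measure} is a $\Phi$-invariant Borel probability measure $\mu$ on $\Omega\times X$ with marginal $P$. Its entropy $h_\mu(\phi)$ is the entropy of $(\Phi,\mu)$ conditional on the factor $\Omega$.

\subsection{Random Invariant Sets and Entropy}
A \emph{random closed set} is a Borel set $U\subset\Omega\times X$ with closed sections $U(\omega)$. Let $K$ be such a set with nonempty compact sections and $\phi(\omega)K(\omega)\subset K(\theta\omega)$. Exceptional null sets of $\omega$ may be discarded. Let $r_n(\omega,\eps)$ be the largest cardinality of a subset of $K(\omega)$ whose points are more than $\eps$ apart in the metric
\[
d_n^\omega(x,y)=\max_{0\le j<n}d(\phi(j,\omega,x),\phi(j,\omega,y)).
\]
Following \cite{HL}, set
\[
\htop(\phi,K)=\lim_{\eps\to0}\limsup_{n\to\infty}\frac1n\int\log r_n(\omega,\eps)\,dP(\omega).
\]
We call $K$ an \emph{invariant random compact set} if, in addition,
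\begin{equation}\label{int}
\int\log r_1(\omega,\eps)\,dP(\omega)<\infty\quad\text{for all }\eps>0.
\end{equation}
This is automatic if $\htop(\phi,K)<\infty$, if $X$ is compact, or if the system is deterministic. It only excludes an infinite value of $\htop$ that has nothing to do with the dynamics. For instance, if $R\ge1$ and $\int\log R\,dP=\infty$, then $\phi(\omega)x=xR(\theta\omega)/R(\omega)$ on $K(\omega)=[0,R(\omega)]$ is conjugate to the identity, while all the integrals above are infinite.

\subsection{Main Results}
The existence theorem holds for a single measure, and needs neither compactness nor continuity. The definition of a horseshoe in $K$ makes sense for any Borel set $K\subset\Omega\times X$.

\begin{thm}\label{T1}
Let $\phi$ be an RDS on a Polish space over an ergodic Polish system. Let $\mu$ be an ergodic invariant measure and $K$ a Borel set with $\mu(K)=1$. If $k\ge2$, $0<b<1/k$ and $F_k(b)<h_\mu(\phi)$, then $K$ contains a simple random full horseshoe with $k$ symbols and density at least $b$. One of its values is a nonrandom full horseshoe of positive density.
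\end{thm}

Together with the variational principle (Proposition \ref{VP}), this gives part (i) of the Main Theorem, and hence $b_k(\phi,K)\ge\beta_k(\htop(\phi,K))$. The next theorem is the converse needed for part (ii). It applies to all random full horseshoes, simple or not.

\begin{thm}\label{T2}
Let $\phi$ be a continuous RDS on a Polish space over an ergodic Polish system. Let $K$ be an invariant random compact set that carries at most countably many ergodic invariant measures. If $K$ contains a random full horseshoe with $k\ge2$ symbols and density at least $b>0$, then $b\le1/k$ and $F_k(b)\le\htop(\phi,K)$.
\end{thm}

The last theorem contains part (iii), describes all possible pairs of entropy and density, and explains the use of random sets.

\begin{thm}\label{T3}
Let $h\in(0,\infty]$.
\begin{enumerate}
\item There is a homeomorphism $f_h$ of a compact metric space, of entropy $h$, with the following property. For all $k\ge2$ and $b>0$, it has a full horseshoe with $k$ symbols and density at least $b$ if and only if \eqref{cond} holds.
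\item For $k\ge2$, the set of values of $b_k(\phi,K)$ over all systems with $\htop(\phi,K)=h$ is the interval $[\beta_k(h),\min\{1,h/\log k\}]$.
\item Over every nonatomic ergodic Polish system, and for every $p\in(0,1)$, there is an RDS of homeomorphisms of a compact metric space, of entropy $h$, all of whose nonrandom full horseshoes with at least two symbols have density at most $p$.
\end{enumerate}
\end{thm}

We do not determine the best density of nonrandom horseshoes under extra assumptions on the noise that would exclude the examples in (3).

\section{Basic Concepts and Lemmas from Ergodic Theory}

Logarithms are natural, and $\Sh$ denotes the Shannon entropy of a probability vector or of a random variable. We use Hoeffding's inequality \cite{Ho} in the following form. A sum of independent variables with values in intervals of lengths $a_i$ exceeds its mean by at least $t$ with probability at most $\exp(-2t^2/\sum a_i^2)$, and the same bound holds for the lower tail. We also use that a Borel set with compact sections defines a Borel map into the space of compact sets \cite[Section 28]{Ke}.

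\subsection{Natural extensions and Bernoulli factors}
Let $\mu$ be an ergodic invariant measure and $K$ a Borel set with $\mu(K)=1$. Put $Z=(\Omega\times X)^\Z$ and $Y=\Omega^\Z$. These are Polish spaces, their left shifts $T$ and $S$ are homeomorphisms, and the coordinatewise projection $\pi:Z\to Y$ is continuous. The natural extension $\bar\mu$ of $\mu$ is an ergodic $T$-invariant measure on $Z$, carried by the invariant Borel set
\[
\bar K=\{z\in Z: z_j\in K\text{ and }\Phi(z_j)=z_{j+1}\text{ for all }j\in\Z\}.
\]
The measure $\bar P=\pi_*\bar\mu$ is the natural extension of $P$. Natural extensions preserve conditional entropy (see \cite[Lemmas 3.1, 3.2 and Section 4.2]{HL}), so
\begin{equation}\label{natext}
h_{\bar\mu}(T|\pi)=h_\mu(\phi).
\end{equation}

We need Thouvenot's relative version of Sinai's theorem \cite{Th}. The statement below is also recalled in the introduction of \cite{Se}.

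\begin{lem}\label{sinai}
Let $\pi$ be a factor map of an invertible, aperiodic, ergodic system $(Z,\bar\mu,T)$ on a standard probability space. Let $q$ be a probability vector on a finite set $L$ with $\Sh(q)\le h_{\bar\mu}(T|\pi)$. Then there is a factor map onto the Bernoulli shift $(L^\Z,q^\Z)$ that is independent of $\pi$.
\end{lem}

\subsection{Random compact sets}
In this subsection $\phi$ is continuous and $K$ is an invariant random compact set. The first statement is one half of the variational principle \cite{Ki}, \cite[Proposition 3.7]{HL}. The second is a semi-uniform ergodic theorem of the kind proved in \cite{Cao,JK}. Appendix A derives both in the form used here.

\begin{prop}\label{VP}
$\htop(\phi,K)\le\sup h_\mu(\phi)$, where $\mu$ ranges over the ergodic invariant measures with $\mu(K)=1$.
\end{prop}

\begin{lem}\label{semi}
Let $g:\Omega\times X\to\mathbb R$ be bounded, Borel, and continuous in $x$. There is an invariant measure $\mu$ with $\mu(K)=1$ such that, for $P$-a.e.\ $\omega$,
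\[
\lim_{N\to\infty}\max_{x\in K(\omega)}\frac1N\sum_{t=0}^{N-1}g(\Phi^t(\omega,x))\le\int g\,d\mu .
\]
\end{lem}

\subsection{Itineraries of a rotation}
Let $\T=\mathbb R/\Z$. A rotation can imitate coin tossing over any fixed number of steps. The proof is in Appendix A.

\begin{lem}\label{rot}
Let $\gamma$ be irrational, $n\in\N$ and $\eps>0$. There is a step function $\psi:\T\to[k]$ such that, for $u$ uniformly distributed on $\T$, each value of $\psi(u)$ has probability less than $1/k+\eps$, and
\[
\Sh\big(\psi(u),\psi(u+\gamma),\dots,\psi(u+(n-1)\gamma)\big)\ge n(\log k-\eps).
\]
\end{lem}

\section{Proof of Theorem \ref{T1}}

We first construct the codes, and then transfer them to the dynamical system.

\subsection{Shattering codes and combinatorial lemmas}
For $J\subset[n]$ and $s\in[k]^J$, the \emph{cylinder} $[s]$ is the set of $x\in[k]^n$ with $x|_J=s$. A set $A\subset[k]^n$ \emph{shatters} $J$ if it meets $[s]$ for every $s\in[k]^J$. In particular, $A$ shatters $\emptyset$ exactly when $A\ne\emptyset$. Let $\m$ be the uniform probability measure on $[k]^n$. Let $\lambda_p$ be the law of the random subset of $[n]$ that contains each point independently with probability $p$.

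A \emph{shattering code} of length $n$ on a finite probability space $(W,\nu)$ is a map $c:W\to[k]^n$, together with a probability measure $\lambda$ on the subsets of $[n]$, such that
\begin{equation}\label{code}
\lambda\{J:c(A)\text{ shatters }J\}\ge\nu(A)\qquad\text{for every }A\subset W.
\end{equation}
For the identity map of $[2]^n$ and uniform measures, \eqref{code} is Pajor's form \cite{P} of the Sauer--Perles--Shelah lemma. The usual induction for that inequality gives the following.

\begin{lem}\label{prod}
If $(c,\lambda)$ and $(c',\lambda')$ are shattering codes on $(W,\nu)$ and $(W',\nu')$, then the concatenation $(c\times c',\lambda\times\lambda')$ is a shattering code on $(W\times W',\nu\times\nu')$.
\end{lem}

\begin{proof}
For $A\subset W\times W'$ put $A_w=\{w':(w,w')\in A\}$ and $A^{J'}=\{w:c'(A_w)\text{ shatters }J'\}$. If $c(A^{J'})$ shatters $J$, then $(c\times c')(A)$ shatters the disjoint union of $J$ and $J'$. So the sets shattered by $(c\times c')(A)$ have measure at least
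\begin{align*}
\int\nu(A^{J'})\,d\lambda'(J')&=\int\lambda'\{J':c'(A_w)\text{ shatters }J'\}\,d\nu(w)\\
&\ge\int\nu'(A_w)\,d\nu(w)=(\nu\times\nu')(A).\qedhere
\end{align*}
\end{proof}

The function $F_k$ enters through the next lemma. It is a version of the Karpovsky--Milman lemma \cite{KM} that counts how often each pattern occurs. Its proof uses the compression method of Alon \cite{Al} and Frankl \cite{Fr}.

\begin{lem}\label{mult}
Let $0<p<1/k$, $R>F_k(p)$ and $\eps>0$. For all large $n$ and every $A\subset[k]^n$,
\[
\lambda_p\Big\{J:\min_{s\in[k]^J}\m(A\cap[s])\ge e^{-Rn}\Big\}\ge\m(A)-\eps .
\]
\end{lem}

\begin{proof}
Write $g_A(J)=\min_{s\in[k]^J}\m(A\cap[s])$. An $i$-line is a set of $k$ words that agree outside coordinate $i$. Compress $A$ in direction $i$: on each $i$-line containing exactly $a$ words of $A$, replace them by the words of the line with $i$-th letter $1,\dots,a$. The resulting set $A'$ has the same size as $A$.

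We claim that $g_{A'}(J)\le g_A(J)$ for every $J$. If $i\notin J$, each number $|A\cap[s]|$ is unchanged. If $i\in J$ and $s\in[k]^J$, let $s'$ be obtained from $s$ by setting the $i$-th letter to $k$. Then $|A'\cap[s']|$ is the number of $i$-lines that are contained in $A$ and meet $[s]$. This is at most $|A\cap[s]|$, and the claim follows.

A compression that changes the set decreases the sum of all letters of all its words. After finitely many compressions we may therefore assume that $A$ is closed under lowering letters. In that case
\begin{equation}\label{down}
g_A(J)=\m\{x\in A:x_j=k\text{ for all }j\in J\}.
\end{equation}

Choose $x$ with law $\m$. Form $J$ by keeping each element of $\{j:x_j=k\}$ independently with probability $kp$. Let $Q$ be the law of $(x,J)$; its second marginal is $\lambda_p$. Under $Q$, the variable
\[
\iota(x,J)=\log\frac{Q(x,J)}{\m(x)\lambda_p(J)}
\]
is a sum of $n$ bounded, independent, identically distributed terms. Their mean is the mutual information of $x_1$ and $1_J(1)$, namely $H(p)-\frac1kH(kp)=F_k(p)$. By the law of large numbers, $Q\{e^{\iota}>\frac\eps2e^{Rn}\}\le\eps/2$ for large $n$. This estimate does not involve $A$.

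Let $\mathcal G=\{J:g_A(J)\ge e^{-Rn}\}$. Since $Q$-almost surely $x$ equals $k$ on $J$, \eqref{down} gives
\[
\m(A)=Q\{x\in A\}\le\lambda_p(\mathcal G)+\frac\eps2+\sum_{J\notin\mathcal G}\lambda_p(J)\,\frac\eps2e^{Rn}g_A(J)\le\lambda_p(\mathcal G)+\eps.\qedhere
\]
\end{proof}

We now pass from the whole cube to a sparse code, chosen at random as in Shannon's coding theorems. To control all subsets of the code at once, we enclose them in a small family of sets fixed in advance. This idea comes from the container method \cite{KW,BMS,ST}.

\begin{prop}\label{exist}
Let $0<p<1/k$ and $0<\eta<1$. Let $q$ be a probability vector on a finite set $L$ with $\Sh(q)>F_k(p)$. For all large $n$ there is a shattering code $(c,\lambda)$ of length $n$ on $(L^n,q^n)$ with $\int|J|\,d\lambda\ge(p-2\eta)n$.
\end{prop}

\begin{proof}
Write $W=L^n$ and $\nu=q^n$. Fix $F_k(p)<R<R'<\Sh(q)$ and put $\eps=\eta^2/3$. For large $n$, the set $W_0=\{w:\nu(w)\le e^{-R'n}\}$ has measure at least $1-\eps$, by the law of large numbers.

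Let $\mathcal C$ be the family of sets obtained from $[k]^n$ by deleting at most $e^{Rn}$ cylinders. There are $(k+1)^n$ cylinders, so
\[
\log|\mathcal C|\le e^{Rn}\log(1+(k+1)^n).
\]
Choose the words $c(w)$, $w\in W$, independently with law $\m$. For a fixed $G\in\mathcal C$, Hoeffding's inequality shows that $\sum_{w\in W_0}\nu(w)1_G(c(w))>\m(G)+\eps$ has probability at most $\exp(-2\eps^2e^{R'n})$. Since $R'>R$, for large $n$ we can fix a map $c$ with
\begin{equation}\label{sample}
\nu(c^{-1}G)\le\m(G)+2\eps\qquad\text{for all }G\in\mathcal C.
\end{equation}

Let $A\subset W$. Start with $G=[k]^n$. As long as some cylinder $[s]$ is disjoint from $c(A)$ and satisfies $\m(G\cap[s])\ge e^{-Rn}$, delete it from $G$. This stops after at most $e^{Rn}$ deletions, at a set $G\in\mathcal C$ containing $c(A)$. By the stopping rule, $c(A)$ shatters every $J$ with $\min_{s\in[k]^J}\m(G\cap[s])\ge e^{-Rn}$. Lemma \ref{mult} and \eqref{sample} yield
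\begin{equation}\label{approx}
\lambda_p\{J:c(A)\text{ shatters }J\}\ge\m(G)-\eps\ge\nu(A)-\eta^2 .
\end{equation}

It remains to remove the error $\eta^2$. For $B\subset W$, let $\mathcal N(B)$ be the family of sets not shattered by $c(W\setminus B)$. This family increases with $B$, and \eqref{approx} says that $\lambda_p(\mathcal N(B))\le\nu(B)+\eta^2$. Choose $B_0$ to maximize
\[
(1-\eta)\lambda_p(\mathcal N(B))-\nu(B).
\]
The maximum is nonnegative, as $B=\emptyset$ shows. Hence
\[
(1-\eta)\lambda_p(\mathcal N(B_0))\ge\nu(B_0)\ge\lambda_p(\mathcal N(B_0))-\eta^2,
\]
so $\lambda_p(\mathcal N(B_0))\le\eta$. For any $B$ we have $\mathcal N(B\cup B_0)\supset\mathcal N(B)\cup\mathcal N(B_0)$, and maximality gives
\begin{equation}\label{exact}
(1-\eta)\lambda_p(\mathcal N(B)\setminus\mathcal N(B_0))\le\nu(B\cup B_0)-\nu(B_0)\le\nu(B).
\end{equation}

Define $\lambda$ by restricting $(1-\eta)\lambda_p$ to the complement of $\mathcal N(B_0)$ and placing the missing mass on the empty set. If $A\ne\emptyset$ and $B=W\setminus A$, then $\emptyset\notin\mathcal N(B)$. So \eqref{exact} reads $\lambda(\mathcal N(B))\le\nu(B)$, which is \eqref{code}. The case $A=\emptyset$ is trivial. Finally, $\int|J|\,d\lambda\ge(1-\eta)(p-\eta)n\ge(p-2\eta)n$.
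\end{proof}

\subsection{Proof of Theorem \ref{T1}}
We use the notation of Section 3.1, and write $\sigma$ for the shift on a symbolic space. Choose $p\in(b,1/k)$ with $F_k(p)<h_\mu(\phi)$, and put $\eps=(p-b)/4<1/8$. There are four steps.

\medskip\noindent{\it Step 1. Construction of compact sets in the natural extension.}
Choose probability vectors $q,q'$ on finite sets $L,L'$ with
\[
\Sh(q)>F_k(p),\qquad \Sh(q')>0,\qquad \Sh(q)+\Sh(q')<h_\mu(\phi).
\]
By Proposition \ref{exist}, there are $n$ and a shattering code $(c,\lambda)$ of length $n$ on $(L^n,q^n)$ with $\int|J|\,d\lambda\ge(p-\eps)n$.

The system $(Z,\bar\mu,T)$ is ergodic with positive entropy, hence aperiodic. By \eqref{natext} and Lemma \ref{sinai} applied to $q\times q'$, there are factor maps $\xi$ onto $(L^\Z,q^\Z)$ and $\xi'$ onto $((L')^\Z,(q')^\Z)$ such that $\xi,\xi',\pi$ are independent. Fix an invariant Borel set $Z_0\subset\bar K$ of full measure on which they are Borel and equivariant.

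Rohlin's lemma gives a Borel set $G\subset(L')^\Z$ of measure greater than $(1-\eps)/n$ such that $G,\sigma G,\dots,\sigma^{n-1}G$ are disjoint. Call $t\in\Z$ a \emph{marker} of $z$ if $\sigma^t\xi'(z)\in G$. Distinct markers are at least $n$ apart. Hence there is a Borel map $\alpha:Z_0\to[k]$ such that
\begin{equation}\label{name}
\big(\alpha(T^tz),\dots,\alpha(T^{t+n-1}z)\big)=c\big(\xi(z)_t,\dots,\xi(z)_{t+n-1}\big)
\end{equation}
for every marker $t$ of $z$; outside the tower we put $\alpha=1$.

Fix $\delta\in(0,\eps)$ with $H(\delta)<\eps^2/n$. By inner regularity, choose compact sets $C_i\subset\alpha^{-1}(i)$, $i\in[k]$, whose union $C$ satisfies $\bar\mu(C)>1-\delta$. Say that a nonempty set $I\subset\Z$ is \emph{independent over} $y\in Y$ if
\[
\pi^{-1}(y)\cap\bigcap_{j\in I}T^{-j}C_{s(j)}\ne\emptyset\qquad\text{for all }s\in[k]^I.
\]
The empty set is declared independent over every $y$. By compactness, $I$ is independent over $y$ if and only if all its finite subsets are. For finite nonempty $I$, the set of $y$ over which $I$ is independent is the compact set
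\[
Y_I=\bigcap_{s\in[k]^I}\pi\Big(\bigcap_{j\in I}T^{-j}C_{s(j)}\Big).
\]

\medskip\noindent{\it Step 2. Large finite independent sets.}
Let $\ell_N(y)$ be the largest size of a subset of $\{0,\dots,N-1\}$ that is independent over $y$. This is a Borel function. We show that
\begin{equation}\label{weak}
\bar P\{y:\ell_N(y)\ge bN\}\longrightarrow1\qquad(N\to\infty).
\end{equation}

Disintegrate $\bar\mu$ over $v=(y,v')=(\pi(z),\xi'(z))$. For almost every $v$, the conditional measure $\bar\mu_v$ is carried by the fiber of $v$ in $Z_0$, and $\xi$ has law $q^\Z$ under $\bar\mu_v$. The markers $t_1<\dots<t_M$ in $[0,N-n]$ are determined by $v$. Put $E_N(z)=\{0\le t<N:T^tz\notin C\}$. By the ergodic theorem, the set of $v$ with
\[
nM\ge(1-2\eps)N\qquad\text{and}\qquad\bar\mu_v\{z:|E_N(z)|\le\delta N\}\ge\frac12
\]
has probability tending to $1$. Fix such a $v$.

As in \cite[Section 2.1]{KL2}, we fix the exceptional times by the pigeonhole principle. At most $e^{H(\delta)N}$ subsets of $\{0,\dots,N-1\}$ have size at most $\delta N$. So there is a set $E$ with $|E|\le\delta N$ such that
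\[
Z'=\{z\in Z_0:\pi(z)=y,\ \xi'(z)=v',\ E_N(z)=E\}
\]
satisfies $\bar\mu_v(Z')\ge\frac12e^{-H(\delta)N}$. Let $A\subset(L^n)^M$ be the image of $Z'$ under $z\mapsto(\xi(z)|_{[t_l,t_l+n)})_{l=1}^M$. Then
\[
(q^n)^M(A)\ge\tfrac12e^{-H(\delta)N}.
\]

Identify the coordinates of the concatenated code $c^M$ with the times in $\bigcup_l[t_l,t_l+n)$. By Lemma \ref{prod}, a set $J$ with law $\lambda^M$ is shattered by $c^M(A)$ with probability at least $\frac12e^{-H(\delta)N}$. On the other hand, Hoeffding's inequality gives
\[
\lambda^M\{J:|J|<(p-2\eps)nM\}\le e^{-2\eps^2M}\le e^{-\eps^2N/n}.
\]
The second bound is smaller than the first once $N$ is large, uniformly in $v$. Therefore $c^M(A)$ shatters a set $J$ with
\[
|J|\ge(p-2\eps)(1-2\eps)N\ge(p-3\eps)N.
\]
By \eqref{name}, for every $s\in[k]^J$ there is $z\in Z'$ with $\alpha(T^jz)=s(j)$ for $j\in J$. If $j\in J\setminus E$, then $T^jz\in C$, and so $T^jz\in C_{s(j)}$. Thus $J\setminus E$ is independent over $y$. Its size is at least $(p-4\eps)N=bN$, which proves \eqref{weak}.

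\medskip\noindent{\it Step 3. A stationary independent set.}
We use the Krylov--Bogolyubov argument of \cite[Section 5]{HL}; compare \cite{HZ1}. Let
\[
\mathcal Y=\big\{(y,u)\in Y\times\{0,1\}^\Z:\{j:u_j=1\}\text{ is independent over }y\big\}.
\]
This set is closed because each $Y_I$ is closed. It is invariant under $S\times\sigma$ because $SY_I=Y_{I-1}$.

Let $u^N(y)$ be the indicator of the lexicographically first subset of $\{0,\dots,N-1\}$ of size $\ell_N(y)$ that is independent over $y$. Put
\[
\kappa_N=\frac1N\sum_{t=0}^{N-1}\int\delta_{(S^ty,\sigma^tu^N(y))}\,d\bar P(y).
\]
These measures are carried by $\mathcal Y$ and have first marginal $\bar P$. They are tight, since $\{0,1\}^\Z$ is compact. Moreover, $\kappa_N\{u_0=1\}=\frac1N\int\ell_N\,d\bar P$. By \eqref{weak}, any weak limit point is an invariant measure on $\mathcal Y$, with first marginal $\bar P$, that gives the clopen set $\{u_0=1\}$ mass at least $b$. Since $\bar P$ is ergodic, almost all its ergodic components have first marginal $\bar P$. We can thus fix an ergodic measure $\kappa$ on $\mathcal Y$ with first marginal $\bar P$ and $\kappa\{u_0=1\}\ge b$.

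\medskip\noindent{\it Step 4. Return to the phase space.}
For $i\ne l$, consider the compact sets $\{(z,z')\in C_i\times C_l:z_{-m}=z'_{-m}\}$. On $\bar K$ each coordinate determines all later ones, so these sets decrease with $m$. Their intersection is empty because $C_i\cap C_l=\emptyset$. Hence there is $m\ge0$ for which the compact sets
\[
D_i=\{z_{-m}:z\in C_i\}\subset K,\qquad i\in[k],
\]
are pairwise disjoint.

For $\kappa$-a.e.\ $(y,u)$, the set $J=\{j\ge0:u_{j+m}=1\}$ has density $\kappa\{u_0=1\}\ge b$. Write $\omega=y_0$ and let $s\in[k]^J$. There is $z\in\pi^{-1}(y)$ with $T^{j+m}z\in C_{s(j)}$ for all $j\in J$. This point belongs to $\bar K$. Writing $z_0=(\omega,x_s)$, we obtain $x_s\in K(\omega)$ and
\begin{equation}\label{hit}
\Phi^j(\omega,x_s)=z_j\in D_{s(j)}\qquad\text{for all }j\in J.
\end{equation}
The image under $(y,u)\mapsto y_0$ of a Borel set of full $\kappa$-measure is analytic and has full $P$-measure. So for $P$-a.e.\ $\omega$ we may take such a set $J$ as $J(\omega)$. Thus $(D_1,\dots,D_k)$ is a random full horseshoe of density at least $b$.

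To make it simple, give $\Omega\times X$ the maximum metric, and let $r>0$ be smaller than all distances between distinct sets $D_i$. Cover the compact projection of $\bigcup_iD_i$ to $\Omega$ by finitely many closed sets $O_a$ of diameter at most $r$. Let $V_i^a$ be the projection of $D_i\cap(O_a\times X)$ to $X$. For each $a$, the sets $V_1^a,\dots,V_k^a$ are compact and pairwise disjoint. Call $a$ \emph{admissible} if they are all nonempty.

If $j\in J(\omega)$, then all the sections $D_i(\theta^j\omega)$ are nonempty by \eqref{hit}, so $\theta^j\omega\in O_a$ for an admissible $a$. Let $a(\omega)$ be the first admissible index with $\omega\in O_a$, or the first admissible index if there is none with this property. Put $U_i(\omega)=V_i^{a(\omega)}$. Then $D_i(\theta^j\omega)\subset U_i(\theta^j\omega)$ at every hitting time, so $(U_1,\dots,U_k)$ is a simple horseshoe with the same hitting times.

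Finally, choose $a$ with $b'=\kappa\{u_m=1,\ a(y_0)=a\}>0$. By the ergodic theorem, we may also require in the choice of $(y,u)$ that $\{j\in J(\omega):a(\theta^j\omega)=a\}$ have density $b'$. Along these times, $(V_1^a,\dots,V_k^a)$ is a nonrandom full horseshoe. \hfill$\square$

\section{Proof of Theorem \ref{T2}}

Write $h=\htop(\phi,K)$, let $(U_1,\dots,U_k)$ be the horseshoe, and fix $\eps\in(0,b)$. We do not assume that $J(\omega)$ depends measurably on $\omega$.

\medskip\noindent{\it Step 1. A partition of unity.}
Replace $U_i$ by $U_i\cap K$, so that the sections are compact. There are $\delta>0$ and a Borel set $\Omega'$ with $P(\Omega')>1-\eps$ such that
\[
d(U_i(\omega),U_l(\omega))>4\delta\qquad(\omega\in\Omega',\ i\ne l).
\]
Here the distance to the empty set is infinite. Redefine $U_i(\omega)=\emptyset$ for $\omega\notin\Omega'$. For almost every $\omega$, the set $J'(\omega)=\{j\in J(\omega):\theta^j\omega\in\Omega'\}$ has lower density at least $b-\eps$, and every itinerary along it is still realized. Put
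\[
f_i(\omega,x)=\min\big\{1,\max\{0,\,2-d(x,U_i(\omega))/\delta\}\big\}\quad(2\le i\le k),\qquad f_1=1-\sum_{i=2}^kf_i.
\]
These Borel functions are nonnegative, have sum $1$, and are $(k/\delta)$-Lipschitz in $x$. For each $i\in[k]$ we have $f_i(\omega,x)=1$ whenever $d(x,U_i(\omega))\le\delta$.

Let $\rho=\eps\delta/k$. If $h<\infty$, choose $n$ with
\begin{equation}\label{rn}
\int\log r_n(\omega,\rho)\,dP(\omega)\le n(h+\eps).
\end{equation}
If $h=\infty$, take $n=1$.

\medskip\noindent{\it Step 2. Itineraries that no orbit follows too often.}
Write $e(u)=\exp(2\pi\sqrt{-1}\,u)$. Each ergodic invariant measure on $K$ has countably many eigenvalues. So there is an irrational $\gamma$ such that no number $e(l\gamma)$, $l\in\Z\setminus\{0\}$, is an eigenvalue of any of these measures. The same then holds for every invariant measure on $K$, since it is a countable convex combination of ergodic ones. Take $\psi$ from Lemma \ref{rot}.

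\medskip\noindent{\bf Claim.} {\it For $P$-a.e.\ $\omega$,}
\begin{equation}\label{corr}
\limsup_{N\to\infty}\ \sup_{x\in K(\omega),\,u\in\T}\ \frac1N\sum_{t=0}^{N-1}f_{\psi(u+t\gamma)}(\Phi^t(\omega,x))\le\frac1k+\eps .
\end{equation}

\begin{proof}[Proof of the claim]
Consider the RDS $(x,u)\mapsto(\phi(\omega)x,u+\gamma)$ on $K\times\T$. Let $\tilde\mu$ be one of its invariant measures, with marginal $\mu$ on $K$. For a bounded Borel function $f$ on $K$ and $l\ne0$, invariance gives
\[
\int f\,e(lu)\,d\tilde\mu=\int\Big(\frac1N\sum_{t=0}^{N-1}e(lt\gamma)\,f\circ\Phi^t\Big)e(lu)\,d\tilde\mu .
\]
The average tends to zero in $L^2(\mu)$, by the mean ergodic theorem and the choice of $\gamma$. Thus $\tilde\mu$ is the product of $\mu$ and Lebesgue measure.

Choose continuous functions $\chi_i\ge1_{\{\psi=i\}}$ on $\T$ with integrals at most $1/k+\eps$. Then $g(\omega,x,u)=\sum_if_i(\omega,x)\chi_i(u)$ has integral at most $1/k+\eps$ for every such $\tilde\mu$. Now \eqref{corr} follows from Lemma \ref{semi}.
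\end{proof}

\noindent{\it Step 3. The entropy estimate.}
Fix $\omega$ for which \eqref{corr} holds, $J'=J'(\omega)$ has the properties in Step 1, and the Birkhoff averages of $\log r_n(\cdot,\rho)$ converge to the integral. Let $u$ be uniform on $\T$ and put $\zeta_t=\psi(u+t\gamma)$. Given $N$, choose $x\in K(\omega)$ as a function of the finite word $(\zeta_t)_{0\le t<N+n}$ so that
\[
\phi(t,\omega,x)\in U_{\zeta_t}(\theta^t\omega)\qquad\text{for }t\in J',\ t<N+n.
\]
Put $A_t=f_{\zeta_t}(\Phi^t(\omega,x))$. Then $A_t=1$ at these times. Letting $N\to\infty$ and using \eqref{corr}, we get $b-\eps\le1/k+\eps$. As $\eps$ is arbitrary, $b\le1/k$. From now on we may assume $h<\infty$.

Fix $0\le t<N$, and let $I_t=\{0\le j<n:t+j\in J'\}$. Let $E_t\subset K(\theta^t\omega)$ be a $\rho$-separated set for $d_n^{\theta^t\omega}$ of maximal cardinality. Choose $y_t\in E_t$, as a function of $x$, within distance $\rho$ of $\phi(t,\omega,x)$ in this metric. For $y\in E_t$ and $z=(z_0,\dots,z_{n-1})\in[k]^n$, write
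\[
w_j(y,i)=f_i(\Phi^j(\theta^t\omega,y)),\qquad Q(y,z)=\sum_{0\le j<n,\ j\notin I_t}w_j(y,z_j).
\]
Since $\rho\le\delta$, the random pair $V=(y_t,(\zeta_t,\dots,\zeta_{t+n-1}))$ takes values in
\[
\Gamma=\{(y,z)\in E_t\times[k]^n:w_j(y,z_j)=1\text{ for all }j\in I_t\}.
\]
The Lipschitz bound gives
\begin{equation}\label{Q}
Q(V)\le\sum_{j=0}^{n-1}A_{t+j}+n\eps-|I_t|.
\end{equation}

Let $\tau\ge0$. For fixed $y$ and $j$, the numbers $w_j(y,i)$ form a probability vector. So at most one of them equals $1$. Also, $e^{-\tau w}\le1-(1-e^{-\tau})w$ on $[0,1]$, which gives $\sum_ie^{-\tau w_j(y,i)}\le k-1+e^{-\tau}$. Consequently
\begin{equation}\label{part}
\sum_{(y,z)\in\Gamma}e^{-\tau Q(y,z)}\le r_n(\theta^t\omega,\rho)\,(k-1+e^{-\tau})^{n-|I_t|}.
\end{equation}
Jensen's inequality gives $\Sh(V)\le\tau\,\mathbb E\,Q(V)+\log\sum_\Gamma e^{-\tau Q}$, and Lemma \ref{rot} gives $\Sh(V)\ge n(\log k-\eps)$. With \eqref{Q} and \eqref{part}, we obtain
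\begin{align*}
n(\log k-\eps)\le{}&\log r_n(\theta^t\omega,\rho)+(n-|I_t|)\log(k-1+e^{-\tau})\\
&+\tau\Big(\sum_{j=0}^{n-1}\mathbb EA_{t+j}+n\eps-|I_t|\Big).
\end{align*}

Average over $0\le t<N$, divide by $n$, and let $N\to\infty$. The averages of $|I_t|/n$ have lower limit at least $b-\eps$. Using \eqref{rn} and \eqref{corr}, we find
\[
\log k-\eps\le h+\eps+(1-b+\eps)\log(k-1+e^{-\tau})+\tau\Big(\frac1k-b+3\eps\Big).
\]
Letting $\eps\to0$ yields, for every $\tau\ge0$,
\[
h\ge\log k-(1-b)\log(k-1+e^{-\tau})-\tau\Big(\frac1k-b\Big).
\]
If $b<1/k$, take $e^{-\tau}=1-kb$. The right side becomes
\[
b\log k-(1-b)\log(1-b)+\frac1k(1-kb)\log(1-kb)=F_k(b).
\]
If $b=1/k$, apply this to all smaller densities and use the continuity of $F_k$. \hfill$\square$

\section{Proof of Theorem \ref{T3}}

Our examples are unions of simpler systems. The following lemma shows that taking unions does not increase the density of horseshoes.

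\begin{lem}\label{baire}
Let $f$ be a continuous map of a compact metric space that is a finite or countable union of closed invariant sets $X_l$. If $f$ has a full horseshoe with $k$ symbols and density at least $b>0$, then so does some $f|_{X_l}$.
\end{lem}

\begin{proof}
Let $J$ be the set of hitting times. By compactness, the itineraries realized by points of $X_l$ form a closed subset of $[k]^J$. These subsets cover $[k]^J$, so one of them has interior by Baire's theorem. The corresponding $X_l$ realizes every itinerary on a cofinite subset of $J$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T3}.}
(1) Hahn and Katznelson \cite{HK} constructed a minimal, uniquely ergodic subshift with entropy $h_0\in(0,\infty)$. Its suspension flow $(g^t)$ with roof $1$ is minimal, so the phase space is connected. The flow has a unique invariant measure $\mu$, which has full support. The map $g^t$ has entropy $th_0$ for $t>0$.

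For all but countably many $t>0$, the measure $\mu$ is ergodic for $g^t$. For such $t$ the map $g^t$ is uniquely ergodic. Indeed, if $\nu$ is $g^t$-invariant, then $\frac1t\int_0^tg^s_*\nu\,ds=\mu$. Extremality gives $g^s_*\nu=\mu$ for almost every $s$, and hence $\nu=\mu$.

Choose such times $t_l$ with $t_lh_0<h$ and $t_lh_0\to h$. Let $X_l$ be a copy of the suspension space with the map $g^{t_l}$. Let $f_h$ be the induced homeomorphism of the one-point compactification of $\bigsqcup_lX_l$. Its entropy is $h$, by the variational principle. By part (i) of the Main Theorem, it has horseshoes for all pairs $(k,b)$ satisfying \eqref{cond}.

Conversely, suppose that $f_h$ has a full horseshoe with $k$ symbols and density at least $b>0$. The point at infinity carries none, so by Lemma \ref{baire} some $X_l$ carries one, say $(U_1,\dots,U_k)$ with $U_i\subset X_l$. These nonempty disjoint closed sets cannot cover the connected space $X_l$. Since $\mu$ has full support, $\mu(U_i)<1/k$ for some $i$. By unique ergodicity, every orbit visits the closed set $U_i$ with upper density at most $\mu(U_i)$. The constant itinerary $i$ therefore gives $b<1/k$. Theorem \ref{T2} gives $F_k(b)\le t_lh_0<h$.

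\smallskip
(2) We already know that $\beta_k(h)\le b_k(\phi,K)\le1$. Given a horseshoe of density at least $b>0$ and $\eps\in(0,b)$, choose $\delta$ and $J'(\omega)$ as in Step 1 of Section 5. That step makes no assumption on the invariant measures. Distinct itineraries give separated orbits, so
\[
r_N(\omega,\delta)\ge k^{|J'(\omega)\cap[0,N)|}.
\]
Fatou's lemma gives $h\ge(b-\eps)\log k$. Thus $b_k(\phi,K)\le h/\log k$.

Now let $\beta_k(h)\le c\le\min\{1,h/\log k\}$. The orbit closure of the sequence $(\lfloor(j+1)c\rfloor-\lfloor jc\rfloor)_{j\in\Z}$ is a Sturmian or periodic subshift. It has at most $N+1$ words of length $N$, each with at most $cN+1$ ones. Let $\Sigma_c\subset\{0,1,\dots,k\}^\Z$ consist of all sequences obtained from its points by replacing the ones with arbitrary letters of $[k]$.

The entropy of $\Sigma_c$ is at most $c\log k\le h$. The sets $\{x:x_0=i\}$, $i\in[k]$, form a full horseshoe of density $c$. By the upper bound just proved, $b_k(\Sigma_c)=c$. The disjoint union of $\Sigma_c$ and $f_h$ has entropy $h$, and by Lemma \ref{baire} its value of $b_k$ is $\max\{c,\beta_k(h)\}=c$.

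\smallskip
(3) Choose a Borel set $E\subset\Omega$ with $P(E)=p$, and put $f=f_{h/p}$. Let $\phi(\omega)=f$ for $\omega\in E$, and let $\phi(\omega)$ be the identity otherwise. Take $K(\omega)$ to be the whole space. The metric $d_n^\omega$ is the Bowen metric of $f$ of length $1+\sum_{t=0}^{n-2}1_E(\theta^t\omega)$, and this length is $pn+o(n)$ almost surely. Hence $\htop(\phi,K)=p\,\htop(f)=h$.

Let $j<j'$ be hitting times of a nonrandom horseshoe. Some orbit is in $U_1$ at time $j$ and in $U_2$ at time $j'$. It has moved, so $\theta^t\omega\in E$ for some $j\le t<j'$. By the ergodic theorem, the hitting times have density at most $p$. \hfill$\square$

\appendix

\section{Proofs of the Auxiliary Statements}

\noindent{\bf Proof of Proposition \ref{VP}.}
Embed $X$ homeomorphically in the Hilbert cube, whose metric we denote by $d'$. Let $r_n'$ and $\htop'$ be defined with $d'$ in place of $d$. Kifer's variational principle \cite{Ki} concerns continuous maps between random compact subsets of a compact metric space, over an invertible ergodic base. It states that the topological entropy is the supremum of the entropies of the invariant measures.

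Apply it over the natural extension of $\theta$. This does not change $\htop'$. An invariant measure of the lifted system projects to an invariant measure on $K$ of at least the same entropy, because both entropies are computed from partitions of $X$ and the projection conditions on less. The ergodic decomposition of conditional entropy \cite[Lemma A.4]{HL} then shows that $\htop'$ is at most the supremum in the proposition.

It remains to show that $\htop\le\htop'$. Fix $\eps>0$. Let $\Omega_\delta$ be the set of $\omega$ such that $d'(x,y)\le2\delta$ implies $d(x,y)\le2\eps$ on $K(\omega)$. By compactness, $\Omega_\delta$ increases to $\Omega$ as $\delta\downarrow0$. To a point of $K(\omega)$ attach a $\delta$-close element of a maximal $\delta$-separated set for the Bowen metric of $d'$ of length $n$. For each $j<n$ with $\theta^j\omega\notin\Omega_\delta$, attach also an element of a maximal $\eps$-separated subset of $(K(\theta^j\omega),d)$ that is $\eps$-close to its $j$-th iterate. Points with the same data are within $2\eps$ in $d_n^\omega$. Hence
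\[
r_n(\omega,2\eps)\le r_n'(\omega,\delta)\prod_{0\le j<n,\ \theta^j\omega\notin\Omega_\delta}r_1(\theta^j\omega,\eps).
\]
It follows that
\[
\limsup_{n\to\infty}\frac1n\int\log r_n(\omega,2\eps)\,dP\le\htop'+\int_{\Omega\setminus\Omega_\delta}\log r_1(\omega,\eps)\,dP.
\]
Let $\delta\to0$, using \eqref{int}, and then let $\eps\to0$. \hfill$\square$

\medskip
\noindent{\bf Proof of Lemma \ref{semi}.}
The functions $a_N(\omega)=\max_{x\in K(\omega)}\sum_{t<N}g(\Phi^t(\omega,x))$ are subadditive. By Kingman's theorem, $a_N/N$ converges almost surely to $a=\inf_N\frac1N\int a_N\,dP$. Choose a measurable maximizer $x_N(\omega)$, and put
\[
\mu_N=\frac1N\sum_{t=0}^{N-1}\int\delta_{\Phi^t(\omega,x_N(\omega))}\,dP(\omega).
\]
These measures have marginal $P$, are carried by $K$, and satisfy $\int g\,d\mu_N\ge a$.

By the Prohorov theorem for random measures \cite[Chapter 4]{C}, the probability measures on $K$ with marginal $P$ form a compact set in the topology defined by the bounded Borel test functions that are continuous in $x$. This class of functions separates measures and is stable under composition with $\Phi$. So any cluster point $\mu$ of $(\mu_N)$ is invariant and satisfies $\int g\,d\mu\ge a$. \hfill$\square$

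\medskip
\noindent{\bf Proof of Lemma \ref{rot}.}
Write $\{u\}$ for the fractional part of $u$, and let $(l_0,\dots,l_{n-1})$ be a nonzero integer vector. On each of finitely many intervals, $\sum_jl_j\{u+j\gamma\}^n$ has the form $\sum_jl_j(u+c_j)^n$ with distinct numbers $c_j$. This polynomial is not constant, since the $n$ polynomials $(u+c_j)^{n-1}$ are linearly independent. Hence $\sum_jl_j\{u+j\gamma\}^n$ has an absolutely continuous distribution.

By the Riemann--Lebesgue lemma, the law of $(M\{u+j\gamma\}^n\bmod1)_{0\le j<n}$ therefore tends to Lebesgue measure on $\T^n$ as $M\to\infty$. So for the step function $\psi(u)=1+\lfloor k\{M\{u\}^n\}\rfloor$, the law of $(\psi(u+j\gamma))_{0\le j<n}$ tends to the uniform law on $[k]^n$. Any sufficiently large $M$ gives both assertions. \hfill$\square$

\end{document}
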